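\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{p}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\newtheorem{cor}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{ob}[te]{Observation}
\newtheorem{nt}[te]{Notation}

\newcommand{\MM}{\mathbf{M}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\act}{\curvearrowright}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\begin{center}
\textbf{ON AMALGAMATED PRODUCTS OF SOFIC ACTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} P\u aunescu proved that soficity of actions
is preserved by amalgamated products over amenable groups. The same
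statement for groups is due to him and to Elek and Szab\'o. We give one
short proof of both results, which needs neither quasi-tilings nor a
hyperfiniteness theorem. The permutation that glues the factors is
approximated by an explicit formula involving a single F\o lner set. The
amenable subgroup need not act freely. In a last, independent section we
give a brief proof that the two definitions of a sofic equivalence
relation agree.

\tableofcontents

\section{Introduction}

\subsection{Definitions of sofic actions and models}

Groups are countable. Actions are measure preserving actions on standard
probability spaces, with atoms allowed. Embeddings are unital, normal and
trace preserving. We fix a free ultrafilter $\omega$ on $\nz$.

\begin{nt}
Given finite sets $V_k$ of cardinalities $n_k$, let
\[\MM=\Pi_{k\to\omega}M_{n_k},\qquad \DD=\Pi_{k\to\omega}D_{n_k},\qquad
\PP=\Pi_{k\to\omega}P_{n_k}\]
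be the tracial ultraproduct of the matrix algebras, its diagonal
subalgebra and its group of permutations. The normalized trace is $\Tr$.
We regard diagonal matrices as functions on $V_k$ and permutation matrices
as permutations of $V_k$. A property holds for \emph{most} $v\in V_k$ if the
proportion of points having it tends to $1$ along $\omega$. Thus two
sequences of permutations represent the same element of $\PP$ exactly when
they agree at most points, in this sense.
\end{nt}

\begin{de}[\cite{Pa}]
An action $G\act X$ is \emph{sofic} if $L^\infty(X)\rtimes G$ has an
embedding in some $\MM$ that sends $L^\infty(X)$ into $\DD$ and $G$ into
$\PP$. A group is \emph{sofic} if its action on a single point is sofic.
\end{de}

Our goal is Theorem \ref{main}: if $H$ is amenable, then an action of
$G_1*_HG_2$ is sofic as soon as its restrictions to $G_1$ and $G_2$ are
sofic. It will be convenient to separate the algebraic part of the
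definition from the condition on traces.

\begin{de}
A \emph{model} of $G\act X$ is a pair $(\pi,\sigma)$, where
$\pi:L^\infty(X)\to\DD$ is an embedding, $\sigma:G\to\PP$ is a
homomorphism, and
\[\sigma(g)\pi(B)\sigma(g)^*=\pi(gB)\]
for all $g\in G$ and all Borel sets $B\subset X$. Here $\pi(B)$ stands for
$\pi(\chi_B)$.
\end{de}

We use one standard fact about tracial von Neumann algebras: a trace
preserving $*$-homomorphism defined on a weakly dense unital $*$-subalgebra
extends to an embedding. Amenability is used in the form of F\o lner's
condition: there are finite nonempty sets $F_m\subset H$ with
$|F_m\triangle F_ms|/|F_m|\to0$ for every $s\in H$.

\subsection{Preliminaries}

This subsection collects elementary facts about permutations. They are well
known, and versions of them appear in \cite{Pa}. We prove all of them.

\begin{ob}\label{dimensions}
Tensoring a model with identity matrices multiplies the $n_k$ by any
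prescribed positive integers and changes no traces. So countably many
models, of dimensions $n_k^1,n_k^2,\dots$, can be placed in one
ultraproduct: take $n_k=\prod_{i\leq k}n_k^i$, and for the $i$-th model
ignore the finitely many $k<i$.
\end{ob}

For $w\in\PP$, let $q(w)\in\DD$ be the projection represented by the fixed
point sets of permutations representing $w$. Then $\Tr(dw)=\Tr(d\,q(w))$
for all $d\in\DD$.

\begin{lemma}\label{traces}
\begin{enumerate}
\item An action is sofic if and only if it has a model with
$\Tr\sigma(g)=0$ for all $g\neq e$.
\item Every model satisfies $q(\sigma(g))\leq\pi(\Fix g)$. In particular,
every model of an essentially free action has $\Tr\sigma(g)=0$ for
$g\neq e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\Tr\sigma(g)=0$, then $q(\sigma(g))=0$, so
$\Tr(\pi(a)\sigma(g))=0$ for all $a$. Such a model therefore gives a trace
preserving representation of the algebraic crossed product, which extends
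to an embedding. The converse is immediate.

(2) The set $X\setminus\Fix g$ is a countable union of Borel sets $B$ with
$B\cap gB=\emptyset$. For each of them,
\[\Tr\big(\pi(B)q(\sigma(g))\big)=\Tr\big(\pi(B)\sigma(g)\pi(B)\big)
=\Tr\big(\pi(B\cap gB)\sigma(g)\big)=0.\qedhere\]
\end{proof}

\begin{lemma}\label{patch}
Let $p_1,p_2,\ldots\in\DD$ be finitely or countably many projections with
sum $1$. If $w_j\in\PP$ and the projections $w_jp_jw_j^*$ are pairwise
orthogonal, then $\sum_jw_jp_j\in\PP$.
\end{lemma}
\begin{proof}
Represent the $p_j$ by pairwise disjoint sets $U_j^k\subset V_k$ and the
$w_j$ by permutations $w_j^k$. Send $v\in U_j^k$ to $w_j^k(v)$, unless this
point lies in $w_i^k(U_i^k)$ for some $i<j$. This partial map is injective,
so it extends to a permutation $u^k$ of $V_k$. For fixed $j$, only $o(n_k)$
points of $U_j^k$ were left out. Hence $u=(u^k)$ satisfies $up_j=w_jp_j$
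for every $j$.
\end{proof}

\begin{lemma}\label{sort}
If $Y$ has no atoms, then any two embeddings
$\pi_1,\pi_2:L^\infty(Y)\to\DD$ are conjugate by an element of $\PP$.
\end{lemma}
\begin{proof}
We may take $Y=[0,1]$, so that $a(y)=y$ generates $L^\infty(Y)$. Represent
$\pi_j(a)$ by diagonal matrices with entries in $[0,1]$. The distribution
of these entries tends to Lebesgue measure, because the moments converge.
Once they are sorted in increasing order, the $i$-th entry is therefore
$i/n_k+o(1)$, uniformly in $i$. So $\pi_1(a)$ and $\pi_2(a)$ are both
conjugate under $\PP$ to the class of
$\mathrm{diag}(1/n_k,2/n_k,\dots,1)$.
\end{proof}

\begin{lemma}\label{limit}
Let $x_j,y_j\in\MM$, $j\geq1$, be contractions. Suppose that $u_m\in\PP$
and $\lim_m\|u_mx_j-y_ju_m\|_2=0$ for each $j$. Then some $u\in\PP$
satisfies $ux_j=y_ju$ for all $j$.
\end{lemma}
\begin{proof}
Represent $x_j,y_j$ by contractions $x_j^k,y_j^k$. Let $u^k$ minimize
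$\sum_j2^{-j}\|ux_j^k-y_j^ku\|_2$ over $u$ in the finite set $P_{n_k}$.
Passing to the limit along $\omega$, we see that $(u^k)$ minimizes
$\sum_j2^{-j}\|ux_j-y_ju\|_2$ over $u\in\PP$. By hypothesis the infimum is
$0$.
\end{proof}

\section{Bernoulli shifts}

Throughout this section $G\act X$ is an action, and
\[Y=X\times[0,1]^G,\qquad s(x,t)=(sx,st),\qquad (st)(g)=t(gs).\]
We give $Y$ the product measure and call the numbers $t(g)$ \emph{labels}.
Almost surely the labels are pairwise distinct. In particular $G\act Y$ is
essentially free, since $st=t$ implies $t(s)=t(e)$.

Elek and Lippner \cite{El-Li} showed that Bernoulli shifts of sofic groups
are sofic. The next proof is Ozawa's argument for that theorem, as presented
in \cite[Theorem 2.1]{Pa}, with the factor $X$ carried along. A more general
statement is in \cite{Po}.

\begin{p}\label{existence}
If $K$ is a subgroup of $G$ and $K\act X$ is sofic, then $K\act Y$ has a
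model.
\end{p}
\begin{proof}
Write $G=\bigsqcup_{r\in R}rK$. Grouping the labels as $(t(rg))_{r\in R}$,
for $g\in K$, identifies $[0,1]^G$ with $([0,1]^R)^K$ as a $K$-space. Since
$[0,1]^R\simeq[0,1]$ as probability spaces, we may assume $K=G$.

Take a model $(\pi,\sigma)$ of $G\act X$ with $\Tr\sigma(g)=0$ for
$g\neq e$, and represent $\sigma(g)$ by permutations $\sigma_k(g)$ of
$V_k$. Let $\Omega_k$ be the set of all maps
$V_k\to\{1/k,2/k,\dots,1\}$, and define
\[\psi_k:V_k\times\Omega_k\to[0,1]^G,\qquad
\psi_k(v,\eta)(g)=\eta(\sigma_k(g)v).\]
The new model lives on the sets $V_k\times\Omega_k$. Put
$\sigma'=\sigma\otimes1$. Let $a\in L^\infty(X)$, with $\pi(a)=(a_k)$, and
let $b$ be a continuous function on $[0,1]^G$ that depends on a finite set
$S$ of coordinates. Let $\pi'(a\otimes b)$ be the class of the functions
\[(v,\eta)\mapsto a_k(v)\,b(\psi_k(v,\eta)).\]
This defines a $*$-homomorphism on the span of such $a\otimes b$.

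For most $v$, the points $\sigma_k(g)v$, $g\in S$, are distinct. For these
$v$, the average of $b(\psi_k(v,\eta))$ over $\eta$ is the Riemann sum of
$b$ with mesh $1/k$. So $\pi'$ preserves the trace and extends to
$L^\infty(Y)$.

Fix $s\in G$. For most $v$ we have $\sigma_k(g)\sigma_k(s)v=\sigma_k(gs)v$
for all $g\in S$, and then
$b(\psi_k(\sigma_k(s)v,\eta))=b(s\psi_k(v,\eta))$. Hence
$\sigma'(s)^*\pi'(a\otimes b)\sigma'(s)=\pi'((a\otimes b)\circ s)$, and
$(\pi',\sigma')$ is a model.
\end{proof}

We come to the only step that involves amenability. In \cite{Pa} this step
is obtained from the theorem of Ornstein--Weiss and Connes--Feldman--Weiss
\cite{OW,CFW}, followed by a conjugacy result for hyperfinite relations
\cite[Proposition 1.20]{Pa}. Hayes and Kunnawalkam Elayavalli \cite{Ha-KE}
follow the same route in their study of approximate homomorphisms.

We shall instead let each point choose the element of a F\o lner set that
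carries the smallest label. This rule is Broder's min-wise hashing
\cite{Br}. Rules of this kind have been used to partition amenable graphs
and equivalence relations: see Elek and Tim\'ar \cite[Section 2]{El-Ti},
Elliott and Niu \cite[Section 12]{El-Ni}, and \cite[Section 7.2]{HRT}, where
the application to amenability is credited to Hutchcroft and Lopez. Our
observation is that the rule gives the conjugating permutation directly,
through formula (\ref{formula}), so that no tiles have to be formed or
matched.

\begin{p}\label{uniqueness}
Let $H$ be an amenable subgroup of $G$. Any two models $(\pi_1,\sigma_1)$
and $(\pi_2,\sigma_2)$ of $H\act Y$ in the same ultraproduct are conjugate
by an element of $\PP$.
\end{p}
\begin{proof}
By Lemma \ref{sort} we may assume $\pi_1=\pi_2=\pi$. Then, for $h\in H$,
the permutation $w(h)=\sigma_2(h)^*\sigma_1(h)$ commutes with the range of
$\pi$. Directly from its definition,
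\begin{equation}\label{cocycle}
w(hs^{-1})\,\sigma_1(s)=\sigma_2(s)\,w(h)\qquad(h,s\in H).
\end{equation}

For a finite set $F\subset H$ and $f\in F$, let $A(F,f)\subset Y$ be the
set where $t(f)$ is smaller than all other labels on $F$. Up to a null set,
these $|F|$ sets partition $Y$, and by symmetry each has measure $1/|F|$.
Define
\begin{equation}\label{formula}
u_F=\sum_{f\in F}w(f)\,\pi(A(F,f)).
\end{equation}
This element commutes with the range of $\pi$, and it lies in $\PP$ by
Lemma \ref{patch}.

Fix $s\in H$. For $h\in F\cap Fs$ put $C_h=A(F\cup Fs,h)$. On $C_h$ the
label $t(h)$ is the smallest one both on $F$ and on $Fs$, so
\[C_h\subset A(F,h)\qquad\text{and}\qquad sC_h\subset A(F,hs^{-1}).\]
Using $\sigma_1(s)\pi(C_h)=\pi(sC_h)\sigma_1(s)$ and (\ref{cocycle}), we
obtain
\begin{align*}
u_F\,\sigma_1(s)\,\pi(C_h)&=w(hs^{-1})\,\sigma_1(s)\,\pi(C_h)\\
&=\sigma_2(s)\,w(h)\,\pi(C_h)=\sigma_2(s)\,u_F\,\pi(C_h).
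\end{align*}
Summing over $h$, the unitaries $u_F\sigma_1(s)$ and $\sigma_2(s)u_F$ agree
on a projection of trace $|F\cap Fs|/|F\cup Fs|$. Therefore
\[\|u_F\sigma_1(s)-\sigma_2(s)u_F\|_2^2\leq
4\,\frac{|F\triangle Fs|}{|F\cup Fs|},\]
which tends to $0$ along a F\o lner sequence. Apply Lemma \ref{limit} to
the pairs $(\sigma_1(s),\sigma_2(s))$, $s\in H$, and to the pair
$(\pi(a),\pi(a))$, where $a$ is a self-adjoint contraction generating
$L^\infty(Y)$. We get $u\in\PP$ that commutes with the range of $\pi$ and
conjugates $\sigma_1$ to $\sigma_2$.
\end{proof}

\section{Sofic actions}

For groups, the theorem below was first proved by Collins and Dykema
\cite{Co-Dy}, under a monotileability assumption on $H$. The general case is
due to Elek and Szab\'o \cite{El-Sz} and to P\u aunescu
\cite[Corollary 2.3]{Pa}. Further proofs were given by Dykema, Kerr and
Pichot \cite{DKP} and by Popa \cite{Po}. The earlier proofs known to us all
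rely on quasi-tilings or on the hyperfiniteness theorem. For actions, the
result is \cite[Theorem 3.5]{Pa}, where it is proved using the group case
and assuming that $H$ acts freely; the version for countable families is
stated in \cite[Proposition 3.6]{Pa}.

The idea of gluing along a Bernoulli shift of the whole amalgam, which makes
the result faithful automatically, is P\u aunescu's. By keeping the factor
$X$ we treat groups and actions at once.

\begin{te}\label{main}
Let $(G_i)_i$ be a finite or countable family of groups with a common
amenable subgroup $H$. Let $\alpha_i$ be sofic actions of the $G_i$ on the
same space $X$ that agree on $H$. Then the resulting action of the
amalgamated product $G=*_HG_i$ on $X$ is sofic.
\end{te}
\begin{proof}
Let $Y=X\times[0,1]^G$. By Proposition \ref{existence} and Observation
\ref{dimensions}, the actions $G_i\act Y$ have models $(\pi_i,\sigma_i)$ in
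one ultraproduct. By Proposition \ref{uniqueness} we can conjugate each of
them so that all $\pi_i$ equal one embedding $\pi$ and all $\sigma_i$ agree
on $H$. The $\sigma_i$ then extend to a homomorphism $\sigma:G\to\PP$, and
$(\pi,\sigma)$ is a model of $G\act Y$ because the $G_i$ generate $G$.

This action is essentially free, so $\Tr\sigma(g)=0$ for $g\neq e$ by Lemma
\ref{traces}(2). Restricting $\pi$ to $L^\infty(X)\subset L^\infty(Y)$, we
conclude from Lemma \ref{traces}(1) that $G\act X$ is sofic.
\end{proof}

\begin{cor}
Let $H$ be a common amenable subgroup of $G_1$ and $G_2$. If $G_1$ and
$G_2$ are sofic, then so is $G_1*_HG_2$. If all actions of $G_1$ and $G_2$
are sofic, then so are all actions of $G_1*_HG_2$.
\end{cor}
\begin{proof}
For the first statement let $X$ be a point. For the second, restrict the
given action to the two factors.
\end{proof}

\section{Sofic equivalence relations}

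Nothing above depends on this section. Here we reprove the remaining result
announced in the abstract of \cite{Pa}, that the definition of a sofic
equivalence relation given there agrees with the one in \cite{El-Li}. We pass through a
condition on traces; conditions of this type are folklore, see
\cite[Section 3]{Ha-KE}. Lemma \ref{traces}(2) takes the place of the
explicit estimates in \cite{Pa}.

Let $E$ be a countable measure preserving equivalence relation on an
atomless space $(X,\mu)$. We recall some facts from \cite{Fe-Mo}. The
relation $E$ is generated by an action of the free group $\ff_\infty$. The
algebra $M(E)$ is generated by $A=L^\infty(X)$ and a group of unitaries
$u_\theta$, indexed by the full group $[E]$, with
\[u_\theta au_\theta^*=a\circ\theta^{-1},\qquad
\Tr(au_\theta)=\int_{\Fix\theta}a\,d\mu.\]
The normalizer of $A$ consists of the elements $au_\theta$ with $a\in A$
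unitary.

\begin{de}[\cite{Pa}]
The relation $E$ is \emph{sofic} if there is an embedding
$\Theta:M(E)\to\MM$ such that $\Theta(A)\subset\DD$ and each
$\Theta(u_\theta)$ is the product of a unitary of $\Theta(A)$ and an element
of $\PP$.
\end{de}

Fix partitions $\{B_{i,r}:1\leq i\leq2^r\}$ of $X$ into sets of measure
$2^{-r}$ that generate $L^\infty(X)$ and satisfy
$B_{i,r}=B_{2i-1,r+1}\sqcup B_{2i,r+1}$. An \emph{$X$-set} is a finite
$\ff_\infty$-set with partitions that are indexed and nested in the same
way. Let $W_r\subset\ff_\infty$ be the set of words of length at most $r$
in the first $r$ generators and their inverses. The
\emph{$r$-neighborhood} of a point $x$ records, for all
$\gamma,\delta\in W_r$, which cell of the $r$-th partition contains
$\gamma x$ and whether $\gamma x=\delta x$.

\begin{de}[\cite{El-Li}]
An action $\ff_\infty\act X$ is \emph{sofic in the sense of Elek and
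Lippner} if there are $X$-sets $V_k$ in which, for every $r$, the frequency
of each $r$-neighborhood converges to its probability in $X$. The relation
$E$ is sofic in their sense if some such action generates it.
\end{de}

\begin{te}
For any action $\ff_\infty\act X$ generating $E$, the following are
equivalent:
\begin{enumerate}
\item $E$ is sofic;
\item the action has a model with $\Tr\sigma(\gamma)=\mu(\Fix\gamma)$ for
all $\gamma\in\ff_\infty$;
\item the action is sofic in the sense of Elek and Lippner.
\end{enumerate}
\end{te}
\begin{proof}
By Lemma \ref{traces}(2), a model as in (2) satisfies
\begin{equation}\label{fix}
q(\sigma(\gamma))=\pi(\Fix\gamma)\qquad(\gamma\in\ff_\infty).
\end{equation}

$(1)\Rightarrow(2)$. Let $\pi=\Theta|_A$. For each free generator $\gamma$
write $\Theta(u_\gamma)=d_\gamma\sigma(\gamma)$, with $d_\gamma\in\DD$
unitary and $\sigma(\gamma)\in\PP$, and extend $\sigma$ to a homomorphism.
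Since $\PP$ normalizes $\DD$, such a decomposition then holds for every
$\gamma\in\ff_\infty$. Since $\DD$ is abelian, $(\pi,\sigma)$ is a model.
Finally, by Lemma \ref{traces}(2),
\[\mu(\Fix\gamma)=\big|\Tr\big(d_\gamma\,q(\sigma(\gamma))\big)\big|
\leq\Tr\sigma(\gamma)\leq\mu(\Fix\gamma).\]

$(2)\Rightarrow(1)$. By (\ref{fix}),
$\Tr(\pi(a)\sigma(\gamma))=\Tr(au_\gamma)$. The two representations of the
algebraic crossed product thus induce the same trace, and so have the same
kernel. Hence $au_\gamma\mapsto\pi(a)\sigma(\gamma)$ is a well defined trace
preserving $*$-homomorphism on the span of the $au_\gamma$. Given
$\theta\in[E]$, partition $X$ into sets $X_\gamma$ on which
$\theta=\gamma$. Then $u_\theta=\sum_\gamma u_\gamma\chi_{X_\gamma}$. So
the span is weakly dense, and the homomorphism extends to an embedding
$\Theta$ of $M(E)$. By Lemma \ref{patch},
$\Theta(u_\theta)=\sum_\gamma\sigma(\gamma)\pi(X_\gamma)\in\PP$.

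$(2)\Rightarrow(3)$. As $\ff_\infty$ is free, $\sigma$ lifts to actions on
the sets $V_k$. Lift the projections $\pi(B_{i,r})$ to nested partitions,
so that each $V_k$ becomes an $X$-set. The set of points with a given
$r$-neighborhood is a finite Boolean combination of sets $\gamma B_{i,r}$
and $\Fix\gamma$, given by the same expression in $X$ and in $V_k$. By the
definition of a model and (\ref{fix}), $\pi$ sends each of these subsets of
$X$ to the class of its counterparts in $V_k$. So the frequencies converge
along $\omega$ to the required values. There are countably many of them, so
they all converge along a subsequence.

$(3)\Rightarrow(2)$. The actions on the $X$-sets $V_k$ define
$\sigma:\ff_\infty\to\PP$. Membership in a finite Boolean combination of
sets $\gamma B_{i,r}$ and $\Fix\gamma$ is decided by a sufficiently large
neighborhood. The frequency of such a combination in $V_k$ therefore tends
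to its measure in $X$. In particular $\Tr\sigma(\gamma)=\mu(\Fix\gamma)$.
It also follows that sending each Boolean combination of the sets
$\gamma B_{i,r}$ to the class of its counterparts is well defined and
preserves measure. This map is an equivariant Boolean homomorphism, and it
extends to the required embedding $\pi$.
\end{proof}

\end{document}
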